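\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[An elementary approach to approximation of semigroups]
{An elementary approach to approximation rates for operator semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gomilko, Kosowicz and Tomilov on
approximation of a bounded $C_0$-semigroup by completely monotone functions
of its generator. The error is the mean of a Taylor remainder of an orbit,
and we estimate this remainder pointwise. The approximating function then
enters only through its moments. The same argument yields their second order
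formulas and their estimates for holomorphic semigroups and for Euler's
approximation. All constants are either recovered or improved.
\end{abstract}

\maketitle

\section{Introduction}

Many classical approximations of a bounded $C_0$-semigroup
$(e^{-tA})_{t\ge0}$ on a Banach space $X$ have the form $g_t^n(tA/n)$, where
each $g_t$ is a completely monotone function satisfying
\begin{equation}\label{norm}
g_t(0)=1,\qquad g_t'(0)=-1,\qquad \sigma_t^2:=g_t''(0)-1<\infty .
\end{equation}
For instance, $g_t(z)=(1+z)^{-1}$ gives Euler's formula and
$g_t(z)=e^{-tz/(t+z)}$ gives Yosida's. One would like to know how the rate of
convergence of $g_t^n(tA/n)x$ to $e^{-tA}x$ depends on the regularity of $x$.

This question has been treated by two methods. The probabilistic one, developed
by Chung \cite{Chung}, Butzer and Hahn \cite{BH} and Pfeifer \cite{Pf},
regards the approximation as the mean value of the semigroup at a random time.
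Together with Taylor's formula it gives rates on the domains of integer powers
of $A$. The other one is based on functional calculus and goes back to Hersh
and Kato \cite{HK} and Brenner and Thom\'ee \cite{BT}. It led to rates on
Favard spaces in \cite{Kov} and on the domains of fractional powers in
\cite{GTe} and \cite{GT}; see also \cite{BGT} for recent work on rational
approximations. By this method Gomilko, Kosowicz and Tomilov \cite{GKT}
obtained optimal rates, with explicit constants, for all families satisfying
\eqref{norm}, and found better rates for holomorphic semigroups.

Our purpose is to show that the first method is enough for these results, and
that it makes their proofs much shorter. The four theorems below contain
Theorems 1.1--1.4 of \cite{GKT}, in the same order. We begin with the main
one. Put
\[
\kappa_1:=1,\qquad \kappa_2:=\frac12,\qquad
\kappa_\alpha:=\frac{2}{\Gamma(1+\alpha)},\quad \alpha\in(0,1)\cup(1,2).
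\]
Since $\Gamma>0.885$ on $(0,\infty)$, we always have $\kappa_\alpha<2.26$.

\begin{thm}\label{T1}
Let $-A$ generate a bounded $C_0$-semigroup on $X$, and put
$M:=\sup_{t\ge0}\|e^{-tA}\|$. Let $(g_t)_{t>0}$ be completely monotone
functions satisfying \eqref{norm}. Then for all $\alpha\in(0,2]$, $n\in\N$,
$t>0$ and $x\in\dom(A^\alpha)$,
\[
\|g_t^n(tA/n)x-e^{-tA}x\|\le
\kappa_\alpha M\Big(\frac{\sigma_t^2t^2}{n}\Big)^{\alpha/2}\|A^\alpha x\|.
\]
\end{thm}

In \cite{GKT} the constants are the same for $\alpha=1,2$, and $4$ stands in
place of $\kappa_\alpha$ otherwise. The proof there first identifies the
measures whose Laplace transforms are $z^{-k}(g(z)-e^{-z})$, $k=1,2$. It then
applies an interpolation theorem from \cite{GT} for the Banach algebra of such
transforms, which rests on Bernstein and generalized Stieltjes functions.
Finally, it transfers the estimate to $A+\delta$ by the extended
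Hille--Phillips calculus and lets $\delta\to0$. None of these steps is needed
here. The orbit of $x\in\dom(A^\alpha)$ is H\"older smooth of order $\alpha$,
by a classical argument of a few lines which we include, and Theorem~\ref{T1}
follows from this by Jensen's inequality.

Two more terms of Taylor's formula give the second order estimates.

\begin{thm}\label{T2}
Under the assumptions of Theorem \ref{T1}, suppose that
$q_t:=g_t''''(0)-1<\infty$. For $n\in\N$ and $t>0$ write
\[
D_{t,n}x:=g_t^n(tA/n)x-e^{-tA}x-\frac{\sigma_t^2t^2}{2n}e^{-tA}A^2x.
\]
Then
\begin{align*}
\|D_{t,n}x\|&\le M\Big(\frac{\sigma_t^2q_t}{12}\Big)^{1/2}
\frac{t^3}{n^{3/2}}\|A^3x\|, && x\in\dom(A^3),\\
\|D_{t,n}x\|&\le \frac{Mq_t\,t^3}{n^2}
\Big(\frac{\|A^3x\|}{12}+\frac{t\|A^4x\|}{8}\Big), && x\in\dom(A^4).
\end{align*}
\end{thm}

The denominators $12,12,8$ replace $2,1,1$ in \cite[Theorem 1.2]{GKT}.
Theorem \ref{T2} and the cases $\alpha=1,2$ of Theorem \ref{T1} are close to
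results of \cite{Pf}, and we claim no novelty for the way we prove them.

For a sectorially bounded holomorphic semigroup, set
\[
M_\beta:=\sup_{t>0}\|t^\beta A^\beta e^{-tA}\|,\qquad \beta\ge0 .
\]
In this case the rate is $1/n$ for every $x\in X$.

\begin{thm}\label{T3}
Let $-A$ generate a sectorially bounded holomorphic $C_0$-semigroup on $X$,
and let $(g_t)_{t>0}$ be as in Theorem \ref{T1}. Then for all
$\alpha\in[0,1]$, $n\in\N$, $t>0$ and $x\in\dom(A^\alpha)$,
\[
\|g_t^n(tA/n)x-e^{-tA}x\|\le
K_\alpha\frac{\sigma_t^2}{n}\,t^\alpha\|A^\alpha x\|,
\]
where $K_0=2M_0+2M_1+M_2/2$, $K_1=M_1$, and
\[
K_\alpha=\kappa_\alpha(3M_0+3M_1/2+M_2/4),\qquad \alpha\in(0,1).
\]
\end{thm}

The corresponding constants stated in \cite[Theorem 1.3]{GKT} are
$K:=3M_0+3M_1+M_2/2$, $2M_0+3M_1/2$ and $4K$. The obstacle to using Taylor's
formula here is that the second derivative of an orbit may grow like $u^{-2}$
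as $u\to0$. It is removed by Lemma \ref{Lquad}, an elementary inequality for
functions of one real variable.

For Euler's formula the mean of the remainder bound can be computed.

\begin{thm}\label{T4}
Let $A$ be as in Theorem \ref{T3}. Then for all $\alpha\in[0,1]$, $n\in\N$,
$t>0$ and $x\in\dom(A^\alpha)$,
\begin{equation}\label{E1}
\|(1+tA/n)^{-n}x-e^{-tA}x\|\le
M_{2-\alpha}\,r_{\alpha,n}\,t^\alpha\|A^\alpha x\|,
\end{equation}
where $r_{\alpha,n}=\frac1{2n}+\frac{\max(1-2\alpha,0)}{12n^2}$, and
\begin{multline}\label{E2}
\Big\|(1+tA/n)^{-n}x-e^{-tA}x-\frac{t^2}{2n}A^2e^{-tA}x\Big\|\\
\le\Big(\frac13M_{3-\alpha}+\frac38M_{4-\alpha}\Big)
\frac{t^\alpha}{n^2}\|A^\alpha x\|.
\end{multline}
\end{thm}

Thus the unspecified absolute constant in \cite[Theorem 1.4]{GKT} can be taken
to be $3/8$, and the asymptotic analysis in the appendices of \cite{GKT} is
not required for that theorem. Earlier operator norm estimates for Euler's
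formula, obtained with ideas from probability, can be found in \cite{Pa},
\cite{BP} and \cite{Vi}. We do not revisit the optimality of the rates, for
which see \cite[Sections 4.3 and 5.3]{GKT}.

Throughout, $\dom(A)$ is the domain of $A$, $A^0$ is the identity, and $\E$
denotes expectation, understood as a Bochner integral for $X$-valued random
variables. Values of $g$ and of its derivatives at zero are right limits.

\section{Preliminaries and notation}

\subsection*{Fractional powers}
Let $-A$ generate a bounded $C_0$-semigroup. We use the following standard
facts, see \cite{Ko} and \cite[Chapter 3]{Ha}. For $\alpha,\beta,t>0$ the
operator $A^\alpha$ is closed and commutes with the semigroup,
$(tA)^\alpha=t^\alpha A^\alpha$, and $A^\alpha A^\beta=A^{\alpha+\beta}$ with
equality of domains. For $\alpha\in(0,1)$ one has Balakrishnan's formula
\begin{equation}\label{bal}
A^{1-\alpha}y=\frac{1-\alpha}{\Gamma(\alpha)}
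\int_0^\infty (y-e^{-rA}y)\,r^{\alpha-2}\,dr,\qquad y\in\dom(A),
\end{equation}
see \cite{Ba} or \cite[Section IX.11]{Yo}. If the semigroup is holomorphic and
sectorially bounded, then its orbits are smooth on $(0,\infty)$ and all
$M_\beta$ are finite \cite[Proposition 3.4.3]{Ha}.

Replacing $A$ by $tA$ changes neither $M$ nor $M_\beta$. Hence \emph{it
suffices to prove all four theorems for $t=1$}. From now on we do so, and we
drop the index $t$.

\subsection*{Random times}
By Bernstein's theorem \cite[Theorem 1.4]{SSV}, a completely monotone function
$g$ with $g(0)=1$ has the form $g(z)=\E e^{-zY}$ for a random variable
$Y\ge0$. By monotone convergence, $\E Y^k=(-1)^kg^{(k)}(0)$. The operator
$g(A)$ is defined by $g(A)x=\E e^{-YA}x$.

Let $S$ be the arithmetic mean of $n$ independent copies of $Y$. Then
\eqref{norm} gives
\begin{equation}\label{var}
\E S=1,\qquad \E(S-1)^2=\sigma^2/n,
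\end{equation}
and the semigroup law and Fubini's theorem give
$g^n(A/n)x=\E e^{-SA}x$.

\subsection*{Taylor remainders}
For a scalar or $X$-valued function $f$ put
\[
R_kf(s):=f(s)-\sum_{j=0}^{k-1}\frac{(s-1)^j}{j!}f^{(j)}(1).
\]
If $f$ is of class $C^k$ on the closed interval between $1$ and $s$, then
\begin{equation}\label{taylor}
R_kf(s)=\int_1^s\frac{(s-u)^{k-1}}{(k-1)!}f^{(k)}(u)\,du .
\end{equation}
For the orbit $f(s)=e^{-sA}x$, it follows from \eqref{var} that
\begin{gather}
g^n(A/n)x-e^{-A}x=\E R_1f(S)=\E R_2f(S),\label{err1}\\
\E R_2f(S)-\frac{\sigma^2}{2n}f''(1)=\E R_3f(S)
=\frac{\E(S-1)^3}{6}f'''(1)+\E R_4f(S).\label{err2}
\end{gather}
Each equality holds as soon as the derivatives and moments occurring in it
exist.

\section{Estimates of orbits and remainders}

The function $g$ plays no role in this section. Theorem \ref{T1} depends only
on the first subsection.

\subsection{Estimates for bounded semigroups}
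Let $\alpha\in(0,1)$, $h>0$ and $y\in\dom(A)$. Since
$\int_0^\infty\min(r,h)\,r^{\alpha-2}\,dr=h^\alpha/(\alpha(1-\alpha))$, formula
\eqref{bal} shows that if $\|y-e^{-rA}y\|\le c\min(r,h)$ for all $r>0$, then
\begin{equation}\label{mom}
\|A^{1-\alpha}y\|\le\frac{c\,h^\alpha}{\Gamma(1+\alpha)} .
\end{equation}
This is the usual proof of the moment inequality. It implies the classical
H\"older estimate for orbits (cf.\ \cite{Ko} and \cite{We}), with an explicit
constant.

\begin{lemma}\label{Lhol}
If $\alpha\in(0,1]$ and $x\in\dom(A^\alpha)$, then
\[
\|e^{-uA}x-e^{-sA}x\|\le\kappa_\alpha M|s-u|^\alpha\|A^\alpha x\|,
\qquad s,u\ge0 .
\]
\end{lemma}

\begin{proof}
Let $h:=s-u>0$, and consider the vectors
\[
w:=\int_u^se^{-vA}x\,dv,\qquad y:=A^\alpha w=\int_u^se^{-vA}A^\alpha x\,dv .
\]
Both lie in $\dom(A)$, and $e^{-uA}x-e^{-sA}x=Aw=A^{1-\alpha}y$. This settles
the case $\alpha=1$. Applying $e^{-rA}$ to $y$ shifts the interval of
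integration by $r$, and the symmetric difference of the two intervals has
length $2\min(r,h)$. Hence
\[
\|y-e^{-rA}y\|\le2M\|A^\alpha x\|\min(r,h),
\]
and for $\alpha<1$ the claim follows from \eqref{mom}.
\end{proof}

\subsection{Estimates for holomorphic semigroups}
If $k$ is even, then \eqref{taylor} is the integral of $f^{(k)}$ against a
positive measure, both for $s>1$ and for $s<1$. So for even $k$ and a real
function $\varphi$ of class $C^k$,
\begin{equation}\label{comp}
\|f^{(k)}\|\le\varphi^{(k)}\ \text{ between $1$ and $s$}
\quad\Longrightarrow\quad \|R_kf(s)\|\le R_k\varphi(s).
\end{equation}
When $\|f''(u)\|\le u^{-2}$, the resulting bound $s-1-\log s$ blows up at zero.
The next lemma replaces it by a quadratic one.

\begin{lemma}\label{Lquad}
Let $f:[0,\infty)\to X$ be continuous, and of class $C^2$ on $(0,\infty)$.
Suppose that $\|f''(u)\|\le a_2$ for $u\ge1$, and that
\[
\|f(u)-f(1)\|\le a_0,\qquad \|f'(u)\|\le \frac{a_1}{u},\qquad
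\|f''(u)\|\le \frac{a_2}{u^2}
\]
for $0<u\le1$. Then
\[
\|R_2f(s)\|\le(a_0+2a_1+a_2/2)(s-1)^2,\qquad s\ge0 .
\]
\end{lemma}

\begin{proof}
For $s\ge1$ this follows from \eqref{taylor}, so by continuity we may assume
that $0<s<1$. We use twice that a number bounded by both $P$ and $Q$ is
bounded by $sP+(1-s)Q$.

First, $\|f(s)-f(1)\|$ is bounded by $a_1(1-s)/s$ and by $a_0$, hence by
$(a_0+a_1)(1-s)$. As $\|f'(1)\|\le a_1$, it follows that
\[
\|R_2f(s)\|\le Q:=(a_0+2a_1)(1-s).
\]
Second, \eqref{comp} with $\varphi=-a_2\log$ gives
\[
\|R_2f(s)\|\le a_2\sum_{j\ge2}\frac{(1-s)^j}{j}\le
P:=\frac{a_2(1-s)^2}{2s}.
\]
Now $sP+(1-s)Q$ is the asserted bound.
\end{proof}

\begin{remark}
The weights $s$ and $1-s$ are suggested by \cite[Section 5.1]{GKT}, where
$g-e^{-z}$ is decomposed with the help of $g'$ and $g''$. Indeed, passing from
$g$ to $-g'$ multiplies the representing measure by $s$.
\end{remark}

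\section{Approximation of bounded $C_0$-semigroups}

In this section and the next one, $f(s)=e^{-sA}x$.

\subsection{First order approximations}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\alpha\in(0,1]$, then Lemma \ref{Lhol} gives
\[
\|R_1f(s)\|\le\kappa_\alpha M|s-1|^\alpha\|A^\alpha x\|.
\]
If $\alpha\in(1,2]$, then $f'$ is the orbit of $-Ax\in\dom(A^{\alpha-1})$.
Since $\kappa_{\alpha-1}/\alpha=\kappa_\alpha$, the same lemma gives
\[
\|R_2f(s)\|=\Big\|\int_1^s\big(f'(u)-f'(1)\big)\,du\Big\|
\le\kappa_\alpha M|s-1|^\alpha\|A^\alpha x\| .
\]
In both cases, by \eqref{err1},
\begin{equation}\label{gen}
\|g^n(A/n)x-e^{-A}x\|\le\kappa_\alpha M\,\E|S-1|^\alpha\,\|A^\alpha x\| .
\end{equation}
Finally, $\E|S-1|^\alpha\le(\sigma^2/n)^{\alpha/2}$ by Jensen's inequality and
\eqref{var}.
\end{proof}

\begin{remark}
The proof of \eqref{gen} does not use $g''(0)<\infty$. For $n=1$ and
$\alpha\le1$, since $\E|Y-1|^\alpha\le(2\,\E\max(1-Y,0))^\alpha$, it also
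yields \cite[Theorem 4.1]{GKT}, where the variance may be infinite.
\end{remark}

\subsection{Higher order approximations}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $Z=Y-1$. As $\E Z=0$ and $Z\ge-1$,
\[
q=\E(1+Z)^4-1=\E\big[Z^4+(4Z+6)Z^2\big]\ge\E(Z^4+Z^2).
\]
Hence $\E Z^4\le q$ and $|\E Z^3|\le q/2$. By independence and
$\sigma^4\le\E Z^4$,
\begin{equation}\label{m34}
\E(S-1)^3=\frac{\E Z^3}{n^2},\qquad
\E(S-1)^4=\frac{\E Z^4+3(n-1)\sigma^4}{n^3}\le\frac{3q}{n^2}.
\end{equation}
The Cauchy--Schwarz inequality then gives
$\E|S-1|^3\le(3\sigma^2q)^{1/2}n^{-3/2}$.

For $x\in\dom(A^k)$ we have $\|R_kf(s)\|\le M|s-1|^k\|A^kx\|/k!$ by
\eqref{taylor}. The left-hand side of \eqref{err2} is $D_{1,n}x$, so the two
expressions for it give, for $x\in\dom(A^3)$ and $x\in\dom(A^4)$ respectively,
\begin{align*}
\|D_{1,n}x\|&\le\frac{M(3\sigma^2q)^{1/2}}{6n^{3/2}}\|A^3x\|,\\
\|D_{1,n}x\|&\le\frac{Mq}{12n^2}\|A^3x\|+\frac{3Mq}{24n^2}\|A^4x\| .
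\qedhere
\end{align*}
\end{proof}

\section{Approximation of bounded holomorphic $C_0$-semigroups}

Now let the semigroup be holomorphic and sectorially bounded, and let
$\alpha\in[0,1]$. By homogeneity it suffices to prove the estimates with
$\|A^\alpha x\|$ replaced by $1$, for all $x\in\dom(A^\alpha)$ with
$\|A^\alpha x\|\le1$. For such $x$,
\begin{equation}\label{der}
\|f^{(k)}(u)\|=\|A^{k-\alpha}e^{-uA}A^\alpha x\|\le
M_{k-\alpha}\,u^{\alpha-k},\qquad u>0,\quad k\ge1 .
\end{equation}

\subsection{First order approximations}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{err1} and \eqref{var}, it is enough to show that
\begin{equation}\label{quad}
\|R_2f(s)\|\le K_\alpha(s-1)^2,\qquad s\ge0 .
\end{equation}

For $\alpha=0$, apply Lemma \ref{Lquad} with $a_0=2M_0$, $a_1=M_1$ and
$a_2=M_2$.

For $\alpha=1$, note that $|s-u|/u\le|s-1|$ whenever $s>0$ and $u$ lies between
$1$ and $s$. So \eqref{quad} follows from \eqref{taylor} and \eqref{der} for
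$s>0$, and by continuity for $s=0$.

Let $\alpha\in(0,1)$. By Lemma \ref{Lhol} and \eqref{der}, Lemma \ref{Lquad}
applies with $a_0=\kappa_\alpha M_0$, $a_1=M_{1-\alpha}$ and
$a_2=M_{2-\alpha}$. It remains to bound the last two constants. If
$k\in\{1,2\}$, $u>0$ and $y=A^{k-1}e^{-uA}z$ with $\|z\|\le1$, then
\begin{align*}
\|y-e^{-rA}y\|&\le\min\big(M_k\,ru^{-k},\,2M_{k-1}u^{1-k}\big)\\
&\le(2M_{k-1}+M_k)\,u^{-k}\min(r,u).
\end{align*}
Thus $M_{k-\alpha}\le\kappa_\alpha(M_{k-1}+M_k/2)$ by \eqref{mom}, and
\[
a_0+2a_1+a_2/2\le\kappa_\alpha(3M_0+3M_1/2+M_2/4)=K_\alpha .\qedhere
\]
\end{proof}

\subsection{Higher order approximations and constants in Euler's formula}
Both estimates of Theorem \ref{T4} come from comparing the orbit with one
scalar function. The use of convexity in $\alpha$ and of the digamma function
$\psi=\Gamma'/\Gamma$ follows \cite[Section 3.2]{GKT}. We need the classical
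bound \cite[(5.11.2) and \S5.11(ii)]{DLMF}
\[
0<\varepsilon_n:=\log n-\psi(n)-\frac1{2n}<\frac1{12n^2}.
\]

\begin{proof}[Proof of Theorem \ref{T4}]
For $g(z)=(1+z)^{-1}$ the variable $Y$ has density $e^{-s}$, and
$g(A/n)=(1+A/n)^{-1}$. Here $\sigma^2=1$ and $\E(Y-1)^3=2$, so
$\E(S-1)^3=2/n^2$ by \eqref{m34}. The density of $S$ is
$n^ns^{n-1}e^{-ns}/\Gamma(n)$, whence $\E S^p=n^{-p}\Gamma(n+p)/\Gamma(n)$ for
$p>-n$. Differentiating at $p=0$ and $p=1$, and using
$\psi(n+1)=\psi(n)+1/n$, we find
\[
\E(-\log S)=\frac1{2n}+\varepsilon_n,\qquad
\E(S\log S)=\frac1{2n}-\varepsilon_n .
\]

Define $\varphi(s):=-(1-\alpha)\log s+\alpha s\log s$. Then $\varphi(1)=0$,
$\varphi''(1)=1$ and $\varphi'''(1)=\alpha-2$, so that
\begin{align*}
\E R_2\varphi(S)&=\frac1{2n}+(1-2\alpha)\varepsilon_n\le r_{\alpha,n},\\
\E R_4\varphi(S)&=(1-2\alpha)\varepsilon_n+\frac{2-\alpha}{3n^2}
\le\frac3{4n^2}.
\end{align*}
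Since $u^\alpha\le1-\alpha+\alpha u$ for $u>0$, we have
\[
\varphi''(u)=\frac{1-\alpha+\alpha u}{u^2}\ge u^{\alpha-2},\qquad
\varphi''''(u)=\frac{6(1-\alpha)+2\alpha u}{u^4}\ge2u^{\alpha-4}.
\]
Therefore \eqref{der} and \eqref{comp} give, for all $s>0$,
\[
\|R_2f(s)\|\le M_{2-\alpha}R_2\varphi(s),\qquad
\|R_4f(s)\|\le\tfrac12M_{4-\alpha}R_4\varphi(s).
\]
As $S>0$ almost surely, the first inequality and \eqref{err1} yield
\eqref{E1}. The second one, together with \eqref{err2} and
$\|f'''(1)\|\le M_{3-\alpha}$, yields \eqref{E2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A.~V. Balakrishnan, \emph{Fractional powers of closed operators
and the semigroups generated by them}, Pacific J. Math. \textbf{10} (1960),
419--437.

\bibitem{BGT} C. Batty, A. Gomilko and Yu. Tomilov, \emph{Rational
approximation of holomorphic semigroups revisited}, arXiv:2403.15894.

\bibitem{BP} V. Bentkus and V. Paulauskas, \emph{Optimal error estimates in
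operator-norm approximations of semigroups}, Lett. Math. Phys. \textbf{68}
(2004), 131--138.

\bibitem{BT} P. Brenner and V. Thom\'ee, \emph{On rational approximations of
semigroups}, SIAM J. Numer. Anal. \textbf{16} (1979), 683--694.

\bibitem{BH} P.~L. Butzer and L. Hahn, \emph{A probabilistic approach to
representation formulae for semigroups of operators with rates of
convergence}, Semigroup Forum \textbf{21} (1980), 257--272.

\bibitem{Chung} K.~L. Chung, \emph{On the exponential formulas of semi-group
theory}, Math. Scand. \textbf{10} (1962), 153--162.

\bibitem{GKT} A. Gomilko, S. Kosowicz and Yu. Tomilov, \emph{A general
approach to approximation theory of operator semigroups}, J. Math. Pures Appl.
\textbf{127} (2019), 216--267. Numbering follows arXiv:1801.06749.

\bibitem{GTe} A. Gomilko and Yu. Tomilov, \emph{On rates in Euler's formula
for $C_0$-semigroups}, arXiv:1301.4406.

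\bibitem{GT} A. Gomilko and Yu. Tomilov, \emph{On convergence rates in
approximation theory for operator semigroups}, J. Funct. Anal. \textbf{266}
(2014), 3040--3082.

\bibitem{Ha} M. Haase, \emph{The Functional Calculus for Sectorial Operators},
Birkh\"auser, Basel, 2006.

\bibitem{HK} R. Hersh and T. Kato, \emph{High-accuracy stable difference
schemes for well-posed initial-value problems}, SIAM J. Numer. Anal.
\textbf{16} (1979), 670--682.

\bibitem{Ko} H. Komatsu, \emph{Fractional powers of operators}, Pacific J.
Math. \textbf{19} (1966), 285--346.

\bibitem{Kov} M. Kov\'acs, \emph{On the convergence of rational approximations
of semigroups on intermediate spaces}, Math. Comp. \textbf{76} (2007),
273--286.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\texttt{https://dlmf.nist.gov}.

\bibitem{Pa} V. Paulauskas, \emph{On operator-norm approximation of some
semigroups by quasi-sectorial operators}, J. Funct. Anal. \textbf{207} (2004),
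58--67.

\bibitem{Pf} D. Pfeifer, \emph{Approximation-theoretic aspects of
probabilistic representations for operator semigroups}, J. Approx. Theory
\textbf{43} (1985), 271--296.

\bibitem{SSV} R. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein
Functions}, de Gruyter, Berlin, 2010.

\bibitem{Vi} M. Vilkien\.{e}, \emph{Another approach to asymptotic expansions
for Euler's approximations of semigroups}, Liet. Mat. Rink. \textbf{46}
(2006), 267--284.

\bibitem{We} U. Westphal, \emph{Ein Kalk\"ul f\"ur gebrochene Potenzen
infinitesimaler Erzeuger von Halbgruppen und Gruppen von Operatoren. Teil I:
Halbgruppenerzeuger}, Compositio Math. \textbf{22} (1970), 67--103.

\bibitem{Yo} K. Yosida, \emph{Functional Analysis}, 6th ed., Springer, Berlin,
1980.

\end{thebibliography}

\end{document}
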